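\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\sym}{symb}

\begin{document}
\title{A minimal generating system for matrix $O(3)$-invariants\\ in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit minimal system of generators is found for the algebra of orthogonal invariants of any number $d$ of $3\times3$ matrices over an infinite field of characteristic three. Its maximal degree is $2d+\min\{7,\,3+\lceil d/2\rceil\}$. In particular, Lopatin's conjecture that this degree equals $2d+7$ for $d\geq7$ is proved.
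\end{abstract}

\section{Introduction}\label{section_intro}

The ground field $\FF$ is infinite and, unless another characteristic is mentioned, $\Char\FF=3$. Algebras are associative.

Let $X_1,\ldots,X_d$ be generic $3\times3$ matrices and let $R$ be the ring of polynomials in their entries. The group $O(3)$ acts on $R$ by simultaneous conjugation of the matrices. In any characteristic other than two, the algebra $R^{O(3)}$ of {\it matrix $O(3)$-invariants} is generated by the coefficients $\si_t(w)$ of the characteristic polynomials of words $w$ in $X_k,X_k^T$ (see~\cite{Procesi}, \cite{Zubkov}).

An invariant is {\it decomposable} if it is a sum of products of two homogeneous invariants of positive degree. We write $f\equiv h$ if $f-h$ is decomposable. A family of homogeneous invariants of positive degree is a minimal homogeneous system of generators (m.h.s.g.)~exactly when it is a basis for the invariants without constant term modulo $\equiv$. All such systems have the same maximal degree $D_{\rm max}$.

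Lopatin~\cite{L} proved that $D_{\rm max}=6$ if $\Char\FF\neq2,3$, and that $2d+4\leq D_{\rm max}\leq 2d+7$ if $\Char\FF=3$. He conjectured that the upper bound is attained for $d\geq7$ (Conjecture~6.5 of~\cite{L}). We prove this conjecture and also find $D_{\rm max}$ for the remaining $d$.

\begin{theo}\label{theo_degree}
Let $\Char\FF=3$ and $d\geq1$. Then
$$D_{\rm max}=2d+\min\{7,\;3+\lceil d/2\rceil\}.$$
In other words,
\begin{enumerate}
\item[$\bullet$] $D_{\rm max}=6,\,8,\,11,\,13,\,16,\,18$ for $d=1,\ldots,6$, respectively;
\item[$\bullet$] $D_{\rm max}=2d+7$ for $d\geq7$.
\end{enumerate}
\end{theo}

We deduce this from a complete description of a m.h.s.g. Put $x_k=\frac12(X_k+X_k^T)$ and $y_k=\frac12(X_k-X_k^T)$. For $0\leq p,q\leq d$ let $I_{p,q}$ be the algebra of $O(3)$-invariants of the symmetric matrices $x_1,\ldots,x_p$ and the skew-symmetric matrices $y_1,\ldots,y_q$. Thus $R^{O(3)}=I_{d,d}$. In any algebra define {\it brackets} of length $k\geq 2$ by
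$$\br{a,b}=[a,b]=ab-ba,\qquad \br{a,b,c}=[a,[b,c]],$$
$$\br{a_1,\ldots,a_k}=\br{a_1,\ldots,a_{k-2}}\,[a_{k-1},a_k]\quad(k\geq4).$$
For $\al\in\{0,1,2\}^p$ and $S=\{s_1<\cdots<s_k\}\subseteq\{1,\ldots,p\}$ we write
$$x^{\al}=x_1^{\al_1}\cdots x_p^{\al_p},\qquad \br{S}=\br{x_{s_1},\ldots,x_{s_k}}\ \ (k\geq2),\qquad \br{\emptyset}=1.$$
Let $\de_i=\al_i+1$ for $i\in S$ and $\de_i=\al_i$ for $i\notin S$. The pair $(\al,S)$ is called {\it reduced} if the least $i$ with $\de_i\in\{1,2\}$ does not belong to $S$, or if there is no such $i$.

\begin{theo}\label{theo_main}
Let $\Char\FF=3$ and $p,q\geq0$. The following family is a m.h.s.g.~for $I_{p,q}$:
\begin{enumerate}
\item[(G0)] $\det(x_s)$;
\item[(G1)] $\tr(x^{\al}\br{S})$, where $S=\emptyset$ and $\al\neq0$, or $|S|=4$, or $|S|=7$ and $(\al,S)$ is reduced;
\item[(G2)] $\tr(x^{\al}\br{S}y_i)$, where $|S|\in\{2,5\}$;
\item[(G3)] $\tr(x^{\al}\br{S}y_iy_j)$, where $|S|\in\{0,3\}$ and $i\leq j$;
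\item[(G4)] $\tr(x^{\al}[y_i,\br{S}]y_j)$, where $|S|=2$ and $i<j$;
\item[(G5)] $\tr(x^{\al}[y_i,y_j]y_k)$, where $i<j<k$;
\item[(G6)] $\tr(x^{\al}y_i[x_s,y_j]y_k)$, where $i<j<k$, or $i=j\neq k$, or $i=j=k$ and $(\al,\{s\})$ is reduced.
\end{enumerate}
Here $\al\in\{0,1,2\}^p$, $S\subseteq\{1,\ldots,p\}$, $1\leq s\leq p$, and $1\leq i,j,k\leq q$.
\end{theo}

Over the real numbers, minimal systems for $I_{p,q}$ go back to Spencer, Rivlin and Smith (see~\cite{Smith}, \cite{Spencer}). In odd characteristic, the case $p=0$ was settled in~\cite{L_skew} and the cases $q=0$, $p=2,3$ in~\cite{FL}. For $O(n)$ with $2<\Char\FF\leq n$ the lower bound $d$ for the maximal degree was obtained in~\cite{L_ind}. To our knowledge, the estimates of~\cite{L} have not been improved before. The analogous problem for $GL(3)$ was solved in~\cite{L_cube} by means of a basis of the relatively free algebra with the identity $a^3=0$.

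Our proof rests on the reduction, made in~\cite{L} with the help of~\cite{L_rel}, of relations between invariants to a nilpotent algebra $A_{3,d}$. The main new tool is an algebra $U$ with an explicit basis that satisfies the defining identities of $A_{3,d}$. The idea of representing products of commutators by even differential forms is due to Feigin and Shoikhet~\cite{FS}. Products of commutators with one triple commutator, which we represent by odd forms, occur as $3$-torsion of Lie nilpotent rings in the work of Krasilnikov and Deryabina~\cite{K}, \cite{DK}.

\smallskip
Section~\ref{section_notations} contains notations and the results of~\cite{L} that we use. In Section~\ref{section_A} we derive identities for brackets, and in Section~\ref{section_gen} we show that the family (G0)--(G6) generates $I_{p,q}$. The algebra $U$ is constructed in Section~\ref{section_U} and applied in Section~\ref{section_min} to prove minimality. In Section~\ref{section_degree} we obtain Theorem~\ref{theo_degree} and the nilpotency degree of $A_{3,d}$.

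\section{Notations and known results}\label{section_notations}

We use the following notations:
\begin{enumerate}
\item[$\bullet$] $\M$ is the free algebra with unity on the {\it letters} $x_1,\ldots,x_p,y_1,\ldots,y_q$, and $\M^{+}$ is the span of non-empty words. Under $\tr$ and $\det$ the letters stand for the matrices from Section~\ref{section_intro}.

\item[$\bullet$] The involution of $\M$ is given by $x_i^T=x_i$, $y_j^T=-y_j$. An element $a$ of an algebra with involution is {\it symmetric} if $a^T=a$ and {\it skew} if $a^T=-a$.

\item[$\bullet$] $T(a,b,c)=abc+ba^Tc+bca$, where $b$ and $c$ are skew. Note that $T(a,b,c)^T=T(a^T,c,b)$.

\item[$\bullet$] $A=A(p,q)$ is the quotient of $\M$ by the ideal generated by all $a^3$ and $T(a,b,c)$, where $a\in\M^{+}$ and $b,c$ are skew. The algebra $A_{3,d}$ of~\cite{L} is the image of $\M^{+}$ in $A(d,d)$, with generators $X_k=x_k+y_k$ and $X_k^T=x_k-y_k$.
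\end{enumerate}
The algebras $A$ and $I_{p,q}$ are graded by the {\it multidegree}, i.e., by the degrees in all $p+q$ letters. Hence neither vanishing in $A$ nor decomposability is affected by adding new letters. The total degree in $y_1,\ldots,y_q$ is called the {\it $y$-degree}.

\begin{theo}[\cite{L}]\label{theo_known}
Let $u\in\M^{+}$.
\begin{enumerate}
\item[a)] If $u=0$ in $A$, then $\tr(u)\equiv0$.
\item[b)] Let $\tr(uv)\equiv0$, where the letter $v$ does not occur in $u$. Then $u+u^T=0$ in $A$ if $v$ is symmetric, and $u-u^T=0$ in $A$ if $v$ is skew.
\item[c)] $abc=-cba$ for skew $a,b,c\in A$.
\item[d)] A product of elements of $A$ is zero if four of its factors are skew.
\end{enumerate}
\end{theo}

Part~a) is given by Lemmas~5.2(e) and~5.3 of~\cite{L}, and parts~c), d) by Lemmas~3.2(f) and~3.4. Part~b) is Corollary~5.5(a): rename $v$ as $x_{d+1}$ or $y_{d+1}$ and use $2\tr(uv)=\tr((u\pm u^T)X_{d+1})$. By part~a), identities of $A$ can be applied under the trace modulo $\equiv$.

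The next result is needed for a single invariant, in Lemma~\ref{lemma_special}. Let $\N$ be the vector space whose basis consists of the symbols $\si_t(w)$, where $t\geq1$ and $w$ is a {\it primitive} word (not a proper power) in $X_k,X_k^T$, taken up to cyclic shifts and transposition. The symbol $\si_t(w^l)$ denotes the multiple of $\si_{tl}(w)$ that remains when products are omitted from its expression in $\si_1(w),\si_2(w),\ldots$ For example, $\si_1(w^3)=3\si_3(w)=0$. The symbol $\tr=\si_1$ is extended linearly.

\begin{theo}[\cite{L}, Theorem~5.1]\label{theo_rel}
The elements of $\N$ that represent decomposable invariants are spanned by $\tr(au)$, $\si_3(ab)$, and $\si_t(a)$ with $t>3$, where $a,b$ are non-empty words in $X_k,X_k^T$ and $u=0$ in $A_{3,d}$.
\end{theo}

We also need differential forms. For $m\geq p$ let $C=\FF[z_1,\ldots,z_m]/(z_1^3,\ldots,z_m^3)$. A {\it form} is an element of $C\otimes\Lambda(e_1,\ldots,e_m)$. The monomials $z^{\al}e_S$, where $\al_i\leq2$ and $e_S=e_{s_1}\cdots e_{s_k}$, make up a basis. We put $\dd=\sum_i e_i\partial_i$, where $\partial_i=\partial/\partial z_i$, and denote by $\iota_n$ the contraction, i.e., the $C$-linear odd derivation with $\iota_n(e_n)=1$ and $\iota_n(e_i)=0$ for $i\neq n$. A form of degree $k>0$ that is killed by all $\iota_n$ is zero. The multidegree of $z^{\al}e_S$ is the vector $(\de_i)$ from Section~\ref{section_intro}, and this monomial is {\it reduced} if $(\al,S)$ is reduced. For forms of degree $k\neq1$ that involve only the indices $1,\ldots,p$ we define a linear map $\om\mapsto\widehat{\om}\in\M$ by $z^{\al}e_S\mapsto x^{\al}\br{S}$.

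\begin{lemma}\label{lemma_forms}
\begin{enumerate}
\item[a)] Every form is the sum of an exact form and a linear combination of reduced monomials.
\item[b)] If $\om$ is a linear combination of reduced monomials of one multidegree and $\dd\om=0$, then $\om$ is a multiple of $\big(\prod_{s\in S}z_s^2\big)e_S$ for some $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\dd$ preserves the multidegree $(\de_i)$. If all $\de_i$ lie in $\{0,3\}$, then there is only one monomial of this multidegree; it is reduced and is as in part~b). Otherwise let $n$ be the least index with $\de_n\in\{1,2\}$. If $z^{\al}e_S$ is reduced, then $n\notin S$ and $\al_n=\de_n$. So $\dd(z^{\al}e_S)$ is the sum of $\partial_n(z^{\al})e_ne_S\neq0$ and a combination of reduced monomials. Up to non-zero scalars, the terms $\partial_n(z^{\al})e_ne_S$ run once over all non-reduced monomials of the given multidegree. Both claims follow.
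\end{proof}

\section{Brackets in the algebra $A$}\label{section_A}

In every algebra of characteristic three we have $\br{a,a,b}=a^2b+aba+ba^2$ and
\begin{equation}\label{eq_leibniz}
\br{a,b,cc'}=c\br{a,b,c'}+\br{a,b,c}c'+\br{b,c,a,c'}+\br{a,c,b,c'}.
\end{equation}
If $s$ is symmetric and $b,c$ are skew, then
\begin{equation}\label{eq_T}
T(s,b,c)=[s,b]c-b[s,c].
\end{equation}

\begin{lemma}\label{lemma_brackets}
In $A$ we have
\begin{enumerate}
\item[a)] every bracket is an alternating function of its arguments;
\item[b)] any two commutators commute, brackets of odd length are central, and the product of two brackets of odd length is zero;
\item[c)] $[s,b]c=b[s,c]$ for symmetric $s$ and skew $b,c$;
\item[d)] $\br{S}=0$ if $|S|=6$ or $|S|\geq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a), b)} Linearization of $a^3=0$ gives $\br{a,a,b}=0$, so brackets of length $3$ are alternating. Adding to~\eqref{eq_leibniz} the same equality with $a,b$ interchanged, we get $\br{b,c,a,c'}=-\br{a,c,b,c'}$. Hence brackets of length $4$ are alternating; in particular, commutators commute. The bracket $\br{a,b,c,e,f}=\br{a,[b,c],e,f}$ alternates in $a,b,c$ and in $a,e,f$, and so in all arguments. Applying these facts to adjacent factors of a longer bracket, we obtain part~a). Part~b) follows from
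$$[a,\br{b,c,e}]=\br{a,b,[c,e]}=\br{[c,e],a,b}=0,$$
$$\br{a,b,c}\br{e,f,g}=\br{a,[b,c],e,[f,g]}=-\br{a,e,[b,c],[f,g]}=0.$$

{\bf c)} See~\eqref{eq_T}.

\smallskip
{\bf d)} The last three factors of $\br{S}$ are skew and commute. By part~c) of Theorem~\ref{theo_known}, their product is zero.
\end{proof}

Let $A_0=A$, and for $k>0$ let $A_k$ be the ideal generated by all brackets of at least $k$ letters. A {\it standard monomial of order} $k\neq1$ is an element $x^{\al}w\br{v_1,\ldots,v_k}$, where $w$ is a possibly empty word in $y_1,\ldots,y_q$ and $v_1,\ldots,v_k$ are pairwise different letters. For $k=0$ the bracket is omitted. We regard such a monomial as a product of letters, commutators, and at most one bracket of length $3$.

\begin{lemma}\label{lemma_filtration}
\begin{enumerate}
\item[a)] $A_kA_l\subseteq A_{k+l}$, $[A_k,A_l]\subseteq A_{k+l+1}$, and $A_k$ is spanned by the standard monomials of order at least $k$.
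\item[b)] If $u$ is a standard monomial of order $k$ and $y$-degree $j$, then modulo $A_{k+1}$ we have $u^T=(-1)^ju$ for $k=0,3\pmod 4$ and $u^T=-(-1)^ju$ for $k=1,2\pmod 4$.
\item[c)] A standard monomial of order $k$ with three skew factors lies in $A_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} By Lemma~\ref{lemma_brackets}, brackets commute, the product of brackets of lengths $k,l$ is zero or a bracket of length $k+l$, and the commutator of a letter with a bracket of length $k$ is a multiple of a bracket of length $k+1$. Letters commute modulo $A_2$. This gives the inclusions. Since $x_i^3=0$ and $A_k=0$ for $k>p+q$, the last claim follows by decreasing induction on $k$.

\smallskip
{\bf b), c)} By part~a), the factors can be permuted modulo $A_{k+1}$. It remains to use $[a,b]^T=-[a^T,b^T]$, $\br{a,b,c}^T=\br{a^T,b^T,c^T}$, and part~c) of Theorem~\ref{theo_known}.
\end{proof}

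\begin{lemma}\label{lemma_skew}
Let $u$ be a word. In $A$ it is equal to the sum of a symmetric element and a linear combination of the following elements:
\begin{enumerate}
\item[a)] $x^{\al}\br{S}$ with $|S|\in\{2,5\}$, if $u$ has $y$-degree $0$;
\item[b)] $x^{\al}\br{S}y$ with $|S|\in\{0,3\}$ and $x^{\al}[y,\br{S}]$ with $|S|=2$, if $u$ has $y$-degree $1$ and $y$ is its skew letter;
\item[c)] $x^{\al}[y,y']$ and $x^{\al}y[x_s,y']$, if $u$ has $y$-degree $2$ and $y,y'$ are its skew letters (possibly $y=y'$).
\end{enumerate}
\end{lemma}
\begin{proof}
By decreasing induction on $k$, it suffices to treat a standard monomial of order $k$ modulo $A_{k+1}$. If the sign in part~b) of Lemma~\ref{lemma_filtration} is plus, then the monomial is symmetric modulo $A_{k+1}$. We go through the monomials with the sign minus, discarding those with three skew factors. Note that $[x_a,x_b]$, $[y,y']$, and $\br{y,x_a,x_b}$ are skew.

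\smallskip
{\bf a)} Here $k=2$ or $k=5$ by part~d) of Lemma~\ref{lemma_brackets}.

\smallskip
{\bf b)} Here $k\in\{0,3,4\}$ or $k\geq7$. For $k=0,3$ we get the listed elements. If $k\geq4$ and $y$ is outside the bracket, then there are three skew factors. Let $y$ be inside. For $k=4$ we use $[x_a,y][x_b,x_c]=y\br{x_a,x_b,x_c}$ (see part~c) of Lemma~\ref{lemma_brackets}) and get a listed element. For $k\geq7$ we move $y$ to the first place of the bracket and find three skew factors.

\smallskip
{\bf c)} Here $k\in\{2,5,6\}$ or $k\geq9$. Let $k=2$. The monomial $x^{\al}yy'[x_a,x_b]$ has three skew factors, and $y'[x_s,y]=[x_s,y']y$ equals $y[x_s,y']$ modulo $A_3$. So only the listed elements remain.

Let $k=5$. If at most one of $y,y'$ is inside the bracket, then there are three skew factors (move the inner one, if any, to the first place). Otherwise the bracket is, up to a sign,
$$[x_a,y']\br{y,x_b,x_c}=y'[x_a,\br{y,x_b,x_c}]=0.$$

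For $k=6$ and $k\geq9$ the bracket ends with three commutators. Move its skew letters into the last one. The other two are skew. A third skew factor is $[y,y']$ or a letter outside the bracket.
\end{proof}

\section{Generators}\label{section_gen}

\begin{lemma}\label{lemma_gen}
The family (G0)--(G6) generates $I_{p,q}$.
\end{lemma}
\begin{proof}
We have $\si_2(w)\equiv-\frac12\tr(w^2)$, the determinant of a product is decomposable, and $\det(x_k+y_k)\equiv\det(x_k)+\tr(x_ky_k^2)$. So it suffices to express, modulo $\equiv$, the trace of each non-empty word $w\in\M$ as a linear combination of (G1)--(G6). By part~d) of Theorem~\ref{theo_known}, we can assume that the $y$-degree of $w$ is at most $3$.

\smallskip
{\bf 1.} Let the $y$-degree be $0$. We treat $u=x^{\al}\br{S}$ by decreasing induction on $k=|S|\in\{0,2,3,4,5,7\}$. For $k=2,5$ the element $u$ is skew modulo $A_{k+1}$, and skew elements have zero trace. For $k=3$ it is a commutator modulo $A_4$, because
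$$x^{\al}\br{x_a,x_b,x_c}=[x_a,x^{\al}[x_b,x_c]]-[x_a,x^{\al}][x_b,x_c].$$
The cases $k=0,4$ are in (G1). Finally, let $|S'|=5$. Since $\br{S'}$ is central and $A_8$ vanishes in $y$-degree $0$, for $f=z^{\al}$ we have
$$[x_n,x^{\al}\br{S'}]=[x_n,x^{\al}]\br{S'}=\sum_l\widehat{\partial_lf}\,\br{S'}[x_n,x_l]=-\widehat{\om},\quad\text{where }\om=\dd(fe_ne_{S'}).$$
Hence $\tr(\widehat{\om})\equiv0$ for every exact $7$-form $\om$, and part~a) of Lemma~\ref{lemma_forms} settles the case $k=7$.

\smallskip
{\bf 2.} Let the $y$-degree be $1$, $2$, or $3$. Write $\tr(w)=\tr(uy_k)$. Here $y_k$ is the letter with the largest index among the skew letters that occur in $w$ exactly once. If there is no such letter, then $w$ involves only one skew letter, and we take this one. Since $\tr(sy_k)=0$ for symmetric $s$, Lemma~\ref{lemma_skew} expresses $\tr(w)$ through (G2)--(G6) and two more kinds of elements, with $y=y_k$:
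$$\tr(x^{\al}[y,\br{S}]y)\text{ with }|S|=2,\qquad \tr(x^{\al}y[x_s,y]y)\text{ with }(\al,\{s\})\text{ not reduced}.$$

{\bf 3.} Consider the first kind and put $c=\br{S}$. Part~c) of Theorem~\ref{theo_known} gives $ycy=0$ and $y^2c=-cy^2$. Thus
$$\tr(x^{\al}[y,c]y)\equiv-\tr(x^{\al}cy^2)=2\tr(x^{\al}cy^2)\equiv\tr([x^{\al},c]y^2).$$
The element $[x^{\al},c]\in A_3$ is a combination of $x^{\al'}\br{S'}$ with $|S'|\geq3$. If $|S'|\geq4$, then $\br{S'}y^2=0$ by part~d) of Theorem~\ref{theo_known}. The terms with $|S'|=3$ give elements of (G3).

\smallskip
{\bf 4.} Consider the second kind. By part~a) of Lemma~\ref{lemma_brackets}, $[a,y][b,y]=0$ for all $a,b$. Hence $ya[x_s,y]by=a\,y[x_s,y]y\,b$. For $f=z^{\al}$, the Leibniz rule now gives
$$0=\tr(y[x^{\al},y]y)\equiv\sum_s\sum_{x^{\al}=ax_sb}\tr(ba\,y[x_s,y]y)\equiv\sum_s\tr(\widehat{\partial_sf}\,y[x_s,y]y).$$
In the last step the letters of $ba$ can be reordered, because a commutator of two of them would be a fourth skew factor. So the linear map $z^{\al}e_s\mapsto\tr(x^{\al}y[x_s,y]y)$ sends exact forms to decomposable invariants. We conclude by part~a) of Lemma~\ref{lemma_forms}.
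\end{proof}

\section{The algebra $U$}\label{section_U}

Let $\Gamma=\Lambda(e_1,\ldots,e_m)\otimes\FF[t_1,\ldots,t_q]$ be graded by $\deg e_i=1$ and $\deg t_j=2$. Denote by $B$ the quotient of the subalgebra $\bigoplus_{k\neq1}\Gamma_k$ by its ideal $\Gamma_6\oplus\bigoplus_{k\geq8}\Gamma_k$. Thus
$$B=B_0\oplus B_2\oplus B_3\oplus B_4\oplus B_5\oplus B_7,$$
where $B_k=\Gamma_k$ for these six values of $k$. The product of two elements of odd degree is zero in $B$, so $B$ is commutative. Define linear operators $D_i$ on $B$ by
$$D_i\ga=e_i\ga\ \ (\ga\in B_2),\qquad D_i\ga=2e_i\ga\ \ (\ga\in B_4),$$
and $D_i=0$ on the other components. They are derivations. Indeed, for factors of degrees $2,2$ the Leibniz rule is clear, for degrees $2,4$ it says $1+2=0$, and for other positive degrees all its terms vanish. Also $D_iD_j=0$.

We adjoin $z_1,\ldots,z_m$ to $B$ one at a time, as Ore extensions, subject to
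\begin{equation}\label{eq_U}
[z_i,\ga]=D_i\ga\quad(\ga\in B),\qquad [z_i,z_j]=e_ie_j.
\end{equation}
To adjoin $z_k$ we need the rule $\ga\mapsto D_k\ga$, $z_i\mapsto e_ke_i$ $(i<k)$ to define a derivation, i.e., to respect the previous relations. For $[z_i,\ga]-D_i\ga$ this holds because $B$ is commutative and $D_iD_k=D_kD_i=0$. For $[z_i,z_j]-e_ie_j$ we obtain
$$[e_ke_i,z_j]+[z_i,e_ke_j]-e_ke_ie_j=-3e_ie_je_k=0.$$
The resulting algebra is a free $B$-module on the ordered monomials in $z_1,\ldots,z_m$. The elements $z_i^3$ are central, since ${\rm ad}(z_i^3)=({\rm ad}\,z_i)^3$ kills the generators. Let $U=U(m,q)$ be the quotient by $z_1^3,\ldots,z_m^3$. Then $U$ is a free right $B$-module with the basis $z^{\al}$, $\al\in\{0,1,2\}^m$.

The following properties are read off from~\eqref{eq_U}.
\begin{enumerate}
\item[$\bullet$] $U$ is generated by the $z_i$ and $t_j$. Let $U^{+}$ be the span of non-empty words in these generators.

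\item[$\bullet$] $U$ has an involution that fixes all $z_i$ and acts on $B_k$ as $1$ for $k=0,3,4,7$ and as $-1$ for $k=2,5$.

\item[$\bullet$] $B_3+B_5+B_7$ is central and generates an ideal $J$ with $J^2=0$.

\item[$\bullet$] The ideals $U_k=\sum_{\al}\sum_{l\geq k}z^{\al}B_l$ satisfy $U_kU_l\subseteq U_{k+l}$, $[U_k,U_l]\subseteq U_{k+l+1}$, and $U_8=0$. The associated graded algebra is $C\otimes B$, and the involution acts on $C\otimes B_k$ by the same sign as on $B_k$.

\item[$\bullet$] There are derivations $\partial_i$ of $U$ such that $\partial_i$ sends $z_i$ to $1$ and kills $B$ and the other $z_j$. For $f\in U$ and $\be\in B_2$ we have
\begin{equation}\label{eq_ad}
[f,\be]=\sum_i\partial_i(f)\,(e_i\be)\in J,
\end{equation}
because both sides are derivations in $f$ that agree on the generators.
\end{enumerate}
The image of $u\in U_k$ in $U_k/U_{k+1}=C\otimes B_k$ is its {\it symbol} $\sym_k(u)$. Symbols are written as elements of $C\otimes\Gamma$. For example, $e_1t_1^3$ is a non-zero element of $B_7$, although $t_1^3=0$ in $B$.

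\begin{lemma}\label{lemma_cube}
Brackets of lengths $3,4,5$ in $U$ are alternating, and $a^3=0$ for all $a\in U^{+}$.
\end{lemma}
\begin{proof}
{\bf 1.} Let the arguments be generators. If all of them are $z$'s, then $\br{z_{i_1},\ldots,z_{i_k}}=e_{i_1}\cdots e_{i_k}$. A bracket of length $3$ or $5$ with an argument $t=t_l$ is zero, and so is a bracket of length $4$ with two such arguments. Finally, $\br{z_i,z_j,z_k,t}=\br{z_k,t,z_i,z_j}=e_ie_je_kt$. Thus these brackets are alternating on generators.

\smallskip
{\bf 2.} Now let the arguments be non-empty words, and call the sum of their lengths the {\it weight}. By the Leibniz rule we mean the equality $\br{\ldots,aa',\ldots}=a\br{\ldots,a',\ldots}+\br{\ldots,a,\ldots}a'$ in each position. We prove by induction on $l$:
\begin{enumerate}
\item[$(H_l)$] Brackets of length $3$ and weight at most $l$ lie in $J$, are central and alternating, and obey the Leibniz rule.
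\end{enumerate}
Step~1 gives $(H_3)$. Assume $(H_l)$.

Brackets of length $5$ and weight at most $l+2$ obey the Leibniz rule. In the last two positions this holds because the first factor is central. In the first three positions the error term is a product of two brackets of length $3$, which lies in $J^2=0$. By step~1 and induction on the weight, these brackets are alternating.

For brackets of length $4$ and weight at most $l+2$ we use
\begin{align*}
\br{aa',b,c,e}&=a\br{a',b,c,e}+\br{a,b,c,e}a'+[a,b]\br{a',c,e},\\
\br{c,e,aa',b}&=a\br{c,e,a',b}+\br{c,e,a,b}a'-\br{a,c,e}[a',b].
\end{align*}
In each line the last term, taken with its sign, equals $-\br{a,a',b,c,e}$. By induction on the weight, the two left-hand sides are equal and alternate in $b,c,e$. So these brackets are alternating too.

Now~\eqref{eq_leibniz} shows that brackets of length $3$ and weight $l+1$ obey the Leibniz rule (in the first position it holds in any algebra). Hence they lie in $J$ and are alternating. For a generator $g$ we have
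$$[g,\br{aa',b,c}]=\br{a',b,c,g,a}+\br{a,b,c,g,a'}=0,$$
so they are central. This proves $(H_{l+1})$, and with it the first claim of the lemma.

\smallskip
{\bf 3.} We now have $a^2b+aba+ba^2=0$ in $U$. Hence $(a+b)^3=a^3+b^3$ and $(ab)^2=-a^2b^2-ba^2b=b^2a^2$, so that $(ab)^3=b^2a^3b$. Since the generators have zero cubes, so do all elements of $U^{+}$.
\end{proof}

\begin{lemma}\label{lemma_T}
$T(a,b,c)=0$ for all $a\in U$ and all skew $b,c\in U$.
\end{lemma}
\begin{proof}
Put $f\circ g=\frac12(fg+gf)$. By the signs of the involution, skew elements lie in $U_2$, and skew elements of $U_3$ lie in $U_5$. Hence the skew elements of $U$ are spanned by those of $U_5$ together with the elements $f\circ\be$, where $f$ is symmetric and $\be\in B_2$. Note that $f\circ\be=f\be+[f,\be]$. It suffices to consider skew and symmetric $a$ separately.

\smallskip
{\bf 1.} We compute the product of three skew elements $a,b,c$. It is zero if one of them lies in $U_5$. Let $a=f\circ\be_1$, $b=g\circ\be_2$, $c=h\circ\be_3$. Since $\be_1\be_2\be_3=0$ in $B$, we have
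$$f\be_1\,g\be_2\,h\be_3=-f[g,\be_1]\be_2h\be_3-fg[h,\be_1\be_2]\be_3.$$
By~\eqref{eq_ad}, this element lies in $U_7$ and has the symbol $-(fh\,\dd g+2fg\,\dd h)\be_1\be_2\be_3$, where $f,g,h$ are now taken in $C$. The three terms of $abc$ that contain exactly one of $[f,\be_1]$, $[g,\be_2]$, $[h,\be_3]$ lie in $U_7$ and contribute $\dd(fgh)\be_1\be_2\be_3$. The remaining terms lie in $J^2=0$. Thus $abc\in U_7$ and
$$\sym_7(abc)=g\,(h\,\dd f-f\,\dd h)\,\be_1\be_2\be_3.$$
An element of $U_7$ is determined by its symbol. Therefore, for all skew $a,b,c$,
\begin{equation}\label{eq_three}
abc+cba=0\quad\text{and}\quad T(a,b,c)=abc-bac+bca=0.
\end{equation}

{\bf 2.} Fix a symmetric $s$ and put $\De(b,c)=[s,b]c-b[s,c]$. By~\eqref{eq_T}, we have to show that $\De(b,c)=0$ for skew $b,c$. If $b$ or $c$ lies in $U_5$, then $\De(b,c)\in U_8=0$. For $\be,\ga\in B_2$ equality~\eqref{eq_ad} gives
$$\De(\be,\ga)=\sum_i[\partial_is,\be]\,(e_i\ga)\in J^2=0.$$
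Since $\De(b,c)^T=\De(c,b)$ for skew $b,c$, it remains to prove that $\De(b,c)=0$ implies $\De(g\circ b,c)=0$ for symmetric $g$. The element $a=[s,g]$ is skew, and
\begin{align*}
\De(gb,c)&=g\De(b,c)+abc,\\
\De(bg,c)&=\De(b,c)g+\br{s,b,g,c}+bac-b\br{g,s,c}.
\end{align*}
By Lemma~\ref{lemma_cube}, $\br{s,b,g,c}=-a[b,c]$ and $\br{g,s,c}=[a,c]$. So the sum of the two lines is $acb+bca$, which is zero by~\eqref{eq_three}.
\end{proof}

Lemmas~\ref{lemma_cube} and~\ref{lemma_T} imply

\begin{cor}\label{cor_hom}
Any map that sends each $x_i$ to a symmetric element of $U^{+}$ and each $y_j$ to a skew element of $U^{+}$ extends to a homomorphism $A\to U$ of algebras with involution.
\end{cor}

\section{Minimality}\label{section_min}

In this section we complete the proof of Theorem~\ref{theo_main}.

\begin{lemma}\label{lemma_test}
Let $\tr(uv)\equiv0$, where the letter $v$ does not occur in $u\in\M^{+}$. Let $\phi:A\to U$ be as in Corollary~\ref{cor_hom} and $\phi(u)\in U_k$. If $v$ is symmetric and $k\in\{0,3,7\}$, or $v$ is skew and $k\in\{2,5\}$, then $\sym_k\phi(u)=0$.
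\end{lemma}
\begin{proof}
By part~b) of Theorem~\ref{theo_known}, $\phi(u)\pm\phi(u)^T=0$, and in the given cases the symbol of this element is $2\sym_k\phi(u)$.
\end{proof}

Two invariants are not detected by this test and need separate arguments.

\begin{lemma}\label{lemma_special}
The following invariants are indecomposable:
\begin{enumerate}
\item[a)] $\tr(x^2y[x,y]y)$, where $x=x_1$ and $y=y_1$;
\item[b)] $\tr(x_1^2\cdots x_7^2\br{x_1,\ldots,x_7})$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf a)} (Cf.~Lemma~6.1 of~\cite{L}.) The invariant equals $-2\tr(x^2y^2xy)$. It is non-zero, since for $x={\rm diag}(a_1,a_2,a_3)$ and $y=(y_{ij})$ we have $\tr(x^2y^2xy)=\pm y_{12}y_{23}y_{31}\prod_{i<j}(a_i-a_j)$. Its $y$-degree is odd, whereas all other generators of $I_{1,1}$ from Lemma~\ref{lemma_gen} have even $y$-degree. So it is indecomposable.

\smallskip
{\bf b)} Define $\theta:A(7,7)\to U=U(7,0)$ by $x_i\mapsto z_i$, $y_i\mapsto0$. Then $\theta(X_i)=\theta(X_i^T)=z_i$. Grade $U$ and $\N$ by $\NN^7$, letting each of $z_i,e_i,X_i,X_i^T$ contribute $1$ to the $i$-th coordinate. The component of $U$ of degree $\de=(3,\ldots,3)$ is spanned by $\tau=z_1^2\cdots z_7^2e_1\cdots e_7\neq0$. For a word $w$ in $X_i,X_i^T$ of degree $\de$ define $\lambda(w)\in\FF$ by $\theta(w)=\lambda(w)\tau$.

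Since $\tau^T=\tau$, we have $\lambda(w^T)=\lambda(w)$. Let $w'$ be obtained from $w$ by deleting the first letter. Six coordinates of its degree are equal to $3$, so $\theta(w')$ is a combination of $z^{\al}e_S$ with $|S|\geq6$. As $B_6=0$, the element $\theta(w')$ lies in $U_7$ and is central. Hence $\lambda$ is invariant under cyclic shifts.

We can therefore define a linear function $\mu$ on $\N$ by $\mu(\tr(w))=\lambda(w)$ for primitive $w$ of degree $\de$, and $\mu=0$ on all other basis symbols. A non-primitive word $w$ of degree $\de$ is a cube, and then $\tr(w)=0$ in $\N$ and $\theta(w)=0$. Thus $\mu(\tr(u))\tau=\theta(u)$ for every $u$ of degree $\de$.

It follows that $\mu$ vanishes on the elements $\tr(au)$ from Theorem~\ref{theo_rel}. The other elements in that theorem are multiples of basis symbols $\si_t(w)$ with $t\geq3$, so $\mu$ vanishes on them as well. On the invariant in question $\mu$ takes the value $1$.
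\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
By Lemma~\ref{lemma_gen}, it remains to show that a decomposable linear combination of members of (G0)--(G6) of one multidegree is trivial. The elements $\tr(x_s)$ and $\det(x_s)$ are alone in their multidegrees, and restriction to diagonal matrices shows that they are indecomposable. We exclude them in what follows.

Take $U=U(p+q,q)$ and put $\zeta_j=z_{p+j}$, $\eta_j=e_{p+j}$. Define $\phi:A\to U$ by
$$\phi(x_i)=z_i,\qquad \phi(y_j)=\zeta_j\circ t_j=\zeta_jt_j+\eta_jt_j.$$
For $|S|=2$, relations~\eqref{eq_U} give
\begin{equation}\label{eq_symbols}
\begin{aligned}
\sym_2\phi(y_j)&=\zeta_jt_j, & \sym_5\phi([y_j,\br{S}])&=\eta_je_St_j,\\
\sym_3\phi([x_s,y_j])&=\zeta_je_st_j,\quad & \sym_5\phi([y_i,y_j])&=(\zeta_j\eta_i-\zeta_i\eta_j)t_it_j.
\end{aligned}
\end{equation}
We record the coefficients of a combination by $k$-forms $\om_k$ that involve only the indices $1,\ldots,p$. Note that $\sym_k\phi(\widehat{\om}_k)=\om_k$ for $k\neq1$. {\it Linearization} in a letter $a$ means the substitution $a\to a+v$, where $v$ is a new letter of the same type, followed by taking the part that is linear in $v$. It preserves decomposability.

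\smallskip
{\bf 1.} Let the $y$-degree be $0$. The relation is $\tr(\widehat{\om}_0+\widehat{\om}_4+\widehat{\om}_7)\equiv0$, where $\om_0$ has no constant term and $\om_7$ is a combination of reduced monomials. Modulo $\equiv$, the linearization of $\tr(x^{\al}\br{S})$ in $x_n$ is $\tr((u'+u'')v)$. Here
$$u'=\sum_{x^{\al}=ax_nb}b\br{S}a,$$
$u''=0$ if $n\notin S$, and $u''=\pm[x_l,\br{S'}x^{\al}]$ if $n\in S$ and we write $e_S=\pm e_ne_le_{S'}$. This follows from $\br{S}=\pm[x_n,x_l]\br{S'}$ and $\tr([v,x_l]c)=\tr([x_l,c]v)$.

The element $\phi(u')$ lies in $U_{|S|}$ and has the symbol $\partial_n(z^{\al})e_S$. If $|S|=4$, then $\phi(u'')\in U_3$ has the symbol $\iota_n(z^{\al}e_S)$. If $|S|=7$, then $\br{S'}$ is central and $\phi(u'')\in U_7$ has the symbol $-\dd(z^{\al})\,\iota_n(e_S)$, so that $\sym_7\phi(u'+u'')=\iota_n\dd(z^{\al}e_S)$.

Apply Lemma~\ref{lemma_test} for all $n$, successively with $k=0,3,7$. We get $\partial_n\om_0=0$, whence $\om_0=0$; then $\iota_n\om_4=0$, whence $\om_4=0$; and then $\iota_n\dd\om_7=0$, whence $\dd\om_7=0$. Part~b) of Lemma~\ref{lemma_forms} and part~b) of Lemma~\ref{lemma_special} imply $\om_7=0$.

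\smallskip
{\bf 2.} Let the $y$-degree be $1$. The relation is $\tr((\widehat{\om}_2+\widehat{\om}_5)y_i)\equiv0$. Lemma~\ref{lemma_test} gives $\om_2=0$ and then $\om_5=0$.

\smallskip
{\bf 3.} Let the skew letters be $y_i,y_j$ with $i<j$. The relation is $\tr(uy_j)\equiv0$, where
$$u=(\widehat{\om}_0+\widehat{\om}_3)y_i+\sum_{|S|=2}\widehat{f}_S\,[y_i,\br{S}],\qquad \om_2=\sum_{|S|=2}f_Se_S.$$
Lemma~\ref{lemma_test} and~\eqref{eq_symbols} give $\om_0\zeta_it_i=0$ and then $(\zeta_i\om_3+\eta_i\om_2)t_i=0$. The forms $\om_k$ do not involve $\zeta_i,\eta_i$, so they are zero.

If $i=j$, then the relation is $\tr(uy_i^2)\equiv0$ with $u=\widehat{\om}_0+\widehat{\om}_3$. Its linearization in $y_i$ is $\tr((uy_i+y_iu)v)\equiv0$. We get $2\om_0\zeta_it_i=0$ and then $2\om_3\zeta_it_i=0$.

\smallskip
{\bf 4.} Let the skew letters be $y_i,y_j,y_k$ with $i<j<k$ or $i=j\neq k$. The relation is $\tr(uy_k)\equiv0$, where
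$$u=\widehat{\om}_0[y_i,y_j]+\sum_s\widehat{f}_s\,y_i[x_s,y_j],\qquad\om_1=\sum_sf_se_s,$$
and $\om_0=0$ if $i=j$. Here $\phi(u)\in U_5$, and Lemma~\ref{lemma_test} gives
$$\big(\om_0(\zeta_j\eta_i-\zeta_i\eta_j)+\zeta_i\zeta_j\om_1\big)t_it_j=0.$$
Hence $\om_0=0$ and $\om_1=0$.

\smallskip
{\bf 5.} Let one skew letter $y=y_i$ occur three times. The relation is $\sum_s\tr(\widehat{f}_s\,y[x_s,y]y)\equiv0$, where $\om_1=\sum_sf_se_s$ is a combination of reduced monomials. Now we use the homomorphism $\psi$ with $\psi(x_s)=z_s$ and $\psi(y_j)=t_j$. Write the linearization in $x_n$ as $\tr(uv)$. Then $\psi(u)\in U_7$. The occurrences of $x_n$ in the $\widehat{f}_s$ contribute $\sum_s\partial_n(f_s)e_st_i^3$ to its symbol. The occurrence in $[x_n,y]$ contributes to $u$ the term $[y,y\widehat{f}_ny]=-y[\widehat{f}_n,y]y$, whose image has the symbol $-\dd(f_n)t_i^3$. So $\sym_7\psi(u)=\iota_n(\dd\om_1)t_i^3$, and Lemma~\ref{lemma_test} gives $\dd\om_1=0$. Part~b) of Lemma~\ref{lemma_forms} and part~a) of Lemma~\ref{lemma_special} imply $\om_1=0$.
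\end{proof}

\section{$D_{\rm max}$ and the nilpotency degree}\label{section_degree}

Theorem~\ref{theo_degree} is the case $p=q=d$ of the next corollary.

\begin{cor}\label{cor_degree}
For $p,q\geq1$ the maximal degree of a m.h.s.g.~for $I_{p,q}$ is $2p+\min\{7,\,3+\lceil p/2\rceil\}$.
\end{cor}
\begin{proof}
For $\al=(2,\ldots,2)$ every pair $(\al,S)$ is reduced. So the family from Theorem~\ref{theo_main} contains elements of degree
\begin{enumerate}
\item[$\bullet$] $2p+4$ for all $p\geq1$, from (G6) with $i=j=k$;
\item[$\bullet$] $2p+5$ for $p\geq3$, from (G3) with $|S|=3$;
\item[$\bullet$] $2p+6$ for $p\geq5$, from (G2) with $|S|=5$;
\item[$\bullet$] $2p+7$ for $p\geq7$, from (G1) with $|S|=7$.
\end{enumerate}
These are the highest degrees in the indicated subfamilies, which are empty for smaller $p$. All other generators have degree at most $2p+4$.
\end{proof}

\begin{cor}
For $d\geq1$ the nilpotency degree of $A_{3,d}$, i.e., the least $s$ with $(A_{3,d})^s=0$, is $D_{\rm max}+1$.
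\end{cor}
\begin{proof}
There is an indecomposable $\tr(u)$ of degree $D_{\rm max}$, and $u\neq0$ in $A_{3,d}$ by part~a) of Theorem~\ref{theo_known}. Conversely, consider a non-zero standard monomial of $y$-degree $j$ whose bracket contains $r\leq d$ symmetric letters. Reordering the bracket, we can group these letters into $\lfloor r/2\rfloor$ commutators, which are skew. Part~d) of Theorem~\ref{theo_known} gives $j+\lfloor r/2\rfloor\leq3$. Thus $r\leq7$, and the degree of the monomial is at most $2d+r+j\leq 2d+3+\lceil r/2\rceil\leq D_{\rm max}$.
\end{proof}

\begin{remark}
Theorem~\ref{theo_main} gives $7$ generators of $R^{O(3)}$ for $d=1$ and $120$ for $d=2$. For three symmetric matrices it gives $29$ generators, in agreement with~\cite{FL}. For $p\geq7$ the degree $2p+7$ is attained already by invariants of $p$ symmetric matrices, for example by
$$\tr\big(x_1^2\cdots x_p^2\,[x_1,[x_2,x_3]]\,[x_4,x_5]\,[x_6,x_7]\big).$$
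\end{remark}

\end{document}
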